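\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathcal S}
\renewcommand{\H}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mW}{\mathfrak W}
\newcommand{\mV}{\mathfrak V}
\newcommand{\mR}{\mathfrak R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title[Spectral shift for relative Schatten class perturbations: a short proof]{A short proof of the spectral shift theorem for relative Schatten class perturbations}
\author{Claude}
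\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Nuland and Skripka proved that self-adjoint operators $H$ and $V$, with $V$ bounded and $V(H-iI)^{-1}$ in the Schatten class $\S^n$, have a real-valued spectral shift function of order $n$, unique up to a polynomial of degree less than $n$. We give a short proof of their theorem. It works with traces of products of resolvents and uses only classical tools. In particular, it does not rely on the multilinear estimates of Potapov, Skripka, and Sukochev. The proof also improves the integrability weight from $(1+|x|)^{-n-\epsilon}$ to $(1+|x|)^{-n}$, where the exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For a trace class perturbation $V$ of a self-adjoint operator $H$, Krein \cite{Krein} expressed the trace of $f(H+V)-f(H)$ as the integral of $f'$ against a fixed function, the spectral shift function. Koplienko \cite{Kop} proposed to reach less summable perturbations by subtracting further terms of the Taylor expansion, and he settled the second order. Potapov, Skripka, and Sukochev \cite{PSS} settled all higher orders. These theorems concern compact $V$, whereas perturbations of differential operators are usually only relatively compact.

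Van Nuland and Skripka \cite[Theorem 4.1]{vNS} treated bounded self-adjoint $V$ with
\begin{equation}\label{hyp}
V(H-iI)^{-1}\in\S^n.
\end{equation}
They constructed a real-valued function $\eta_n$, unique up to a polynomial of degree at most $n-1$, such that
\begin{equation}\label{introtrace}
\Tr\Big(f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\big|_{t=0}\Big)=\int_\R f^{(n)}(x)\,\eta_n(x)\,dx
\end{equation}
for all $f$ in the class $\mW_n$ recalled in Section \ref{notation}, and such that, for every $\epsilon>0$,
\begin{equation}\label{oldbound}
\int_\R\frac{|\eta_n(x)|\,dx}{(1+|x|)^{n+\epsilon}}\le c_n(1+\epsilon^{-1})(1+\|V\|)\,\|V(H-iI)^{-1}\|_n^n.
\end{equation}
The aim of this paper is to prove that theorem by a short and elementary argument.

\medskip
\paragraph{\bf New and prior results.}
The proof in \cite{vNS} starts from the deep estimates of \cite{PSS} for multiple operator integrals. A change of variables in these integrals produces a spectral shift measure. Its absolute continuity is then obtained from a second trace formula and a long continuity estimate for the components of the Taylor remainder, with separate arguments for $n=1$, $n=2$, and $n\ge3$. Later work on resolvent comparable perturbations \cite{vNS2}, relatively bounded perturbations \cite{CvNP}, and positivity \cite{PS} also rests on this change of variables and on \cite{PSS}.

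Our Theorem \ref{main} contains the theorem of \cite{vNS}, including the linear dependence on $\|V\|$ in \eqref{oldbound}, and goes slightly further. The bound \eqref{oldbound} holds with $\epsilon=0$ on the left and without the factor $1+\epsilon^{-1}$ on the right. As a result, one of the two conditions defining $\mW_n$ can be dropped. For $n=1$ the weight $(1+|x|)^{-1}$ is known \cite{CS,AP}. For $n\ge2$ the weight $(1+|x|)^{-n}$ occurs in \cite{CS} for a complex-valued function in a different trace formula; for \eqref{introtrace} it appears to be new.

\medskip
\paragraph{\bf Methods.}
By density, it suffices to consider $f(x)=(x-z)^{-1}$. The proof then has three steps.

First, we differentiate the left hand side of \eqref{introtrace} along a segment of finite-rank perturbations. The result is the $z$-derivative of the trace of a \emph{single} product of $n$ resolvents and $n$ perturbations, in which only one resolvent is perturbed; see \eqref{key}. One bound for such traces yields both the spectral shift measure and its continuity in $V$, and continuity yields absolute continuity.

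Second, we remove the weight $(H-iI)^{-1}$ by a pigeonhole argument (Theorem \ref{weighted}). If the line is cut into $n+1$ intervals, then any $n$ resolvents, each localized to one interval, leave an interval free. A linear fractional map sending a point of that interval to infinity turns the weighted bound into an unweighted one.

Third, the unweighted bound (Proposition \ref{unweighted}) follows by polarization from a positivity property of matrices (Lemma \ref{positive}), which we read off from the Nevanlinna representation of a sum of eigenvalues.

The statements in the third step are known. Proposition \ref{unweighted} follows from \cite{PSS} (see also \cite[Theorem 4.3.10]{ST}), so a reader who accepts the input used in \cite{vNS} may skip its proof and that of Lemma \ref{positive}. The lemma is a form of Hein\"avaara's theorem on derivatives of trace functions \cite[Corollary 1.2]{Hei}, which extends Stahl's theorem \cite{Stahl}. Our direct proof of it is guided by Hein\"avaara's formula for the density of the tracial joint spectral measure and by the contour integrals in \cite{Stahl,Ere}. For the link with B-splines see \cite{RB}, and for applications to the sign of spectral shift functions see \cite{PS} and the references there.

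The plan of first finding a measure and then approximating by finite-rank operators follows \cite{PSS,vNS}. From \cite{vNS} we also borrow, and reprove, the approximation in Lemma \ref{approx} and the resolvent case of the change of variables, which appears in Lemma \ref{traceclass}. Formula \eqref{key} is a form of the classical formula for the logarithmic derivative of a regularized determinant; for $n=1$ it is the formula behind \cite{BS}.

\section{Notations}\label{notation}

Throughout, $\H$ is a separable Hilbert space, $\mB(\H)_{\sa}$ is the set of bounded self-adjoint operators on $\H$, and $\|\cdot\|_p$ is the norm of the Schatten class $\S^p$. The spectral measure of a self-adjoint operator $H$ is $E_H$. The total variation of a complex measure $\mu$ is $\|\mu\|$. Constants $c_n$ depend only on $n$ and may change from line to line. We put
\[
u(x)=x-i,\qquad r_z(x)=(x-z)^{-1}\quad(z\in\C\setminus\R),\qquad \tilde V=Vr_i(H).
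\]
The simplex $\Delta_p=\{\sigma\in[0,1]^{p+1}:\sigma_0+\dots+\sigma_p=1\}$ carries the uniform probability measure $d\sigma$.

\medskip
\paragraph{\bf Function spaces.}
The Wiener algebra $\A$ consists of the functions $g(x)=\int e^{isx}\hat g(s)\,ds$ with $\|g\|_\A:=\|\hat g\|_{L^1}<\infty$. It is a Banach algebra contained in $C_0(\R)$, and $C_c^\infty(\R)$ is dense in it. Its norm is dilation invariant, and $\|g\|_\infty\le\|g\|_\A$, $\|r_z\|_\A=|\Im z|^{-1}$. We work in the Banach space
\[
\mV_n=\{f\in C^n(\R):u^kf^{(k)}\in\A,\ k=0,\dots,n\},\qquad\|f\|_{\mV_n}=\sum_{k=0}^n\|u^kf^{(k)}\|_\A.
\]
The class $\mW_n$ of \cite{vNS} consists of those $f\in\mV_n$ for which, in addition, $u^{k-1}f^{(k)}\in L^1(\R)$ for $k=1,\dots,n$. Thus $C_c^\infty(\R)\subset\mW_n\subset\mV_n$. The linear span of the functions $r_z$, $z\in\C\setminus\R$, is denoted by $\mR$.

\medskip
\paragraph{\bf Taylor remainders.}
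Let $V\in\mB(\H)_{\sa}$ and $f\in\mV_n$. By the Dyson expansion, $t\mapsto e^{is(H+tV)}$ is smooth in norm, with $k$th derivative bounded by $|s|^k\|V\|^k$. Hence $\frac{d^k}{dt^k}f(H+tV)$ exists for $k\le n$, and its norm is at most $\|V\|^k\|f^{(k)}\|_\A\le\|V\|^k\|f\|_{\mV_n}$. Therefore
\[
R_{n,H,f}(V):=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\big|_{t=0}
\]
depends continuously on $f\in\mV_n$ in the operator norm. For $f=r_z$, the resolvent identity gives
\begin{equation}\label{rem}
R_{n,H,r_z}(V)=r_z(H+V)-\sum_{k=0}^{n-1}r_z(H)\big(-Vr_z(H)\big)^k=r_z(H+V)\big(-Vr_z(H)\big)^n.
\end{equation}

\section{Auxiliary results}

\subsection{Reduction to resolvents}

The two lemmas of this subsection allow us to check trace formulas on $\mR$ only.

\begin{lem}\label{density}
The space $\mR$ is dense in $\mV_n$. Consequently, if $0\le k\le n$ and a continuous linear functional $\ell$ on $\mV_n$ satisfies $|\ell(f)|\le C\|u^kf^{(k)}\|_\infty$ for $f\in\mR$, then there is a measure $\mu$ on $\R$ with $\|\mu\|\le C$ and $\ell(f)=\int u^kf^{(k)}\,d\mu$ for all $f\in\mV_n$.
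\end{lem}

\begin{proof}
We have $u^kr_z^{(k)}=(-1)^kk!\,r_z(1+(z-i)r_z)^k$. So $z\mapsto r_z\in\mV_n$ is continuous, and $\|r_z\|_{\mV_n}=O(|\Im z|^{-n-1})$ on bounded sets. Every $f\in C_c^\infty(\R)$ has an extension $\phi\in C_c^\infty(\C)$ with $\bar\partial\phi(z)=O(|\Im z|^{n+1})$, and $f=\frac1\pi\int_\C\bar\partial\phi(z)\,r_z\,d^2z$ by the Cauchy--Pompeiu formula (see \cite[Section 2.2]{Dav}). This integral converges absolutely in $\mV_n$, so the closure of $\mR$ contains $C_c^\infty(\R)$.

On a bounded interval, $u^k$ agrees with an element of $\A$. Hence every compactly supported $f\in\mV_n$ is the limit in $\mV_n$ of its mollifications.

Finally, take $\psi$ vanishing on $[-1,1]$ with $1-\psi\in C_c^\infty(\R)$, and put $\psi_m(x)=\psi(x/m)$. The function $u^j\psi_m^{(j)}$ is a dilate of $(x-i/m)^j\psi^{(j)}(x)$, so multiplication by it is bounded on $\A$ uniformly in $m\in\N$. These multiplication operators annihilate any given element of $C_c^\infty(\R)$ for large $m$, so they tend to zero strongly. By the Leibniz rule, $\psi_mf\to0$ in $\mV_n$ for each $f\in\mV_n$. Since $f-\psi_mf$ has compact support, density follows.

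For the last assertion, the Hahn--Banach and Riesz theorems in $C_0(\R)$ give the representation on $\mR$, and both of its sides are continuous on $\mV_n$.
\end{proof}

\begin{lem}\label{traceclass}
If $V\in\mB(\H)_{\sa}$ and $\tilde V\in\S^n$, then $f\mapsto R_{n,H,f}(V)$ is a bounded map from $\mV_n$ to $\S^1$.
\end{lem}

\begin{proof}
Substituting $Vr_z(H)=\tilde V+(z-i)\tilde Vr_z(H)$ in \eqref{rem}, we write $R_{n,H,r_z}(V)$ as a sum of $2^n$ terms
\begin{equation}\label{term}
(-1)^n(z-i)^p\,r_z(H+V)\tilde V^{j_1}r_z(H)\cdots\tilde V^{j_p}r_z(H)\tilde V^{j_{p+1}},
\end{equation}
where $0\le p\le n$ and $j_1+\dots+j_{p+1}=n$. For one such term and $g\in\A$, set
\[
T(g)=\int_\R\int_{\Delta_p}\hat g(s)\,e^{is\sigma_0(H+V)}\tilde V^{j_1}e^{is\sigma_1H}\cdots\tilde V^{j_p}e^{is\sigma_pH}\tilde V^{j_{p+1}}\,d\sigma\,ds.
\]
H\"older's inequality gives $\|T(g)\|_1\le\|g\|_\A\|\tilde V\|_n^n$. Write each resolvent in \eqref{term} by means of $r_z(x)=i\int_0^\infty e^{is(z-x)}\,ds$ for $\Im z>0$, or the conjugate formula for $\Im z<0$. This shows that \eqref{term} equals $(-1)^n(z-i)^p\,T(r_z^{p+1})$, that is, $\frac{(-1)^{n-p}}{p!}T\big((u^pr_z)^{(p)}\big)$.

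By linearity, $R_{n,H,f}(V)$ is the sum of the corresponding terms $\frac{(-1)^{n-p}}{p!}T\big((u^pf)^{(p)}\big)$ for every $f\in\mR$. The Leibniz rule gives $\|(u^pf)^{(p)}\|_\A\le c_n\|f\|_{\mV_n}$, so the map is bounded from $\mR$ to $\S^1$. Its continuous extension to $\mV_n$ is still $R_{n,H,f}(V)$, because the latter is continuous in $f$ in the operator norm.
\end{proof}

\subsection{Traces of products of resolvents}

For $\lambda\in\R^n$, let $M_\lambda$ be the image of the measure $d\sigma$ on $\Delta_{n-1}$ under $\sigma\mapsto\sigma_0\lambda_1+\dots+\sigma_{n-1}\lambda_n$. We recall two classical facts about this probability measure \cite{CuS,dB}. The Hermite--Genocchi formula gives $\int r_w^n\,dM_\lambda=r_w(\lambda_1)\cdots r_w(\lambda_n)$. Unless all $\lambda_j$ coincide, $M_\lambda$ is absolutely continuous, and its density at $x\notin\{\lambda_1,\dots,\lambda_n\}$ is the B-spline
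\begin{equation}\label{spline}
(n-1)\sum_{a>x}\operatorname*{Res}_{z=a}\frac{(z-x)^{n-2}}{(z-\lambda_1)\cdots(z-\lambda_n)}.
\end{equation}
If $n\ge2$ and all $\lambda_j$ coincide, then $M_\lambda$ is a point mass and \eqref{spline} vanishes.

For a self-adjoint $K$ with finite spectrum and a finite-rank $B$, define
\[
\nu_K(B)=\sum_{\lambda\in\operatorname{spec}(K)^n}\Tr\big(BE_K(\{\lambda_1\})\cdots BE_K(\{\lambda_n\})\big)\,M_\lambda.
\]
This measure is a polynomial of degree $n$ in $B$, and
\begin{equation}\label{transform}
\nu_K(B)(\R)=\Tr B^n,\qquad\int r_w^n\,d\nu_K(B)=\Tr\big(Br_w(K)\big)^n.
\end{equation}

\begin{lem}\label{positive}
If $B\ge0$, then $\nu_K(B)\ge0$. Hence $\|\nu_K(B)\|=\|B\|_n^n$.
\end{lem}

\begin{proof}
Restricting to the $K$-invariant subspace generated by the range of $B$, we may assume that $K$ and $B$ are matrices. The point masses of $\nu_K(B)$ have coefficients $\Tr(PBP)^n\ge0$, where $P$ is an eigenprojection of $K$. It remains to consider, for $n\ge2$, the density at a point $x\notin\operatorname{spec}(K)$.

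Put $A=K-x$. Let $\gamma$ be a positively oriented circle in the open right half-plane enclosing all positive eigenvalues of $A^{-1}$, and set
\[
m_k=-\frac1{2\pi i}\oint_\gamma\Tr\big(B(I-\zeta A)^{-1}\big)^k\,d\zeta.
\]
By \eqref{spline} and the substitution $z=x+1/\zeta$, the density at $x$ equals $(n-1)m_n$. We show that $m_n\ge0$.

For $\Im b>0$, let $G(b)$ be the sum, with multiplicity, of those eigenvalues of $A^{-1}(b-B)$ that lie in the upper half-plane. An eigenvalue $\kappa$ with eigenvector $v$ satisfies
\[
\langle(b-B)v,v\rangle=\kappa\langle Av,v\rangle.
\]
So no eigenvalue is real when $\Im b>0$, and all eigenvalues are real when $b<0$ or $b>\|B\|$. The first fact shows that $G$ is holomorphic. The second shows that $\Im G\ge0$, which extends continuously to $\R$, vanishes on $\R\setminus[0,\|B\|]$. The Nevanlinna representation of $G$ therefore reads
\begin{equation}\label{nev}
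G(b)=\alpha b+\beta+\int_{[0,\|B\|]}\frac{d\rho(s)}{s-b},\qquad\rho\ge0.
\end{equation}

Now let $b=iy$ with $y$ large. The eigenvalues of $A^{-1}(b-B)$ are the numbers $b\zeta$, where $\zeta$ runs over the zeros of
\[
D(\zeta)=\det(I-b^{-1}B-\zeta A).
\]
These zeros are close to the eigenvalues of $A^{-1}$, so $\Im(b\zeta)>0$ exactly when $\zeta$ lies inside $\gamma$. Thus $G(b)=\frac b{2\pi i}\oint_\gamma\zeta\,D'(\zeta)D(\zeta)^{-1}\,d\zeta$. Near $\gamma$ we have
\[
D(\zeta)=\det(I-\zeta A)\,\exp\Big(-\sum_{k\ge1}\frac{b^{-k}}k\Tr\big(B(I-\zeta A)^{-1}\big)^k\Big).
\]
The first factor contributes a constant multiple of $b$ to $G(b)$. Integrating by parts in the contribution of the second, we get
\[
G(b)=\mathrm{const}\cdot b-\sum_{k\ge1}\frac{m_k}k\,b^{1-k}.
\]
Comparing the coefficient of $b^{1-n}$ with that in \eqref{nev} gives $m_n=n\int s^{n-2}\,d\rho(s)\ge0$.
\end{proof}

\begin{prop}\label{unweighted}
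Let $K_1,\dots,K_n$ be self-adjoint with finite spectra, and let $B_1,\dots,B_n$ have finite rank. There is a measure $\nu$ on $\R$ with $\|\nu\|\le c_n\prod_j\|B_j\|_n$ such that
\[
\Tr\big(B_1r_w(K_1)\cdots B_nr_w(K_n)\big)=\int r_w^n\,d\nu,\qquad w\in\C\setminus\R.
\]
\end{prop}

\begin{proof}
We may assume that $\|B_j\|_n=1$ for all $j$. On $\H\otimes\C^n$, put $K=\sum_jK_j\otimes e_{j,j}$ and $B=\sum_jB_j\otimes e_{j-1,j}$, where the matrix units are indexed modulo $n$. Then $\|B\|_n^n=n$, and the trace in the statement is $\frac1n\Tr(Br_w(K))^n$. By \eqref{transform} we can take $\nu=\frac1n\nu_K(B)$.

Write $B=\sum_{k=0}^3i^kC_k$ with finite-rank $C_k\ge0$ and $\|C_k\|_n\le\|B\|_n$. The measure $\nu_K(\sum_kt_kC_k)$ is a polynomial of degree at most $n$ in $(t_0,\dots,t_3)$. By Lemma \ref{positive}, its norm is at most $4^nn$ on $[0,1]^4$. By Lagrange interpolation, its norm at $(1,i,-1,-i)$ is at most $c_n$.
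\end{proof}

The next theorem is the weighted estimate on which the main proof rests.

\begin{thm}\label{weighted}
Let $H_1,\dots,H_n$ be self-adjoint operators in $\H$, let $X_1,\dots,X_n$ have finite rank, and put $F(z)=\Tr\big(X_1r_z(H_1)\cdots X_nr_z(H_n)\big)$. Then, for every $f=\sum_l\alpha_lr_{z_l}\in\mR$,
\[
\Big|\sum_l\alpha_lF'(z_l)\Big|\le c_n\|u^nf^{(n)}\|_\infty\prod_{j=1}^n\|X_jr_i(H_j)\|_n.
\]
\end{thm}

\begin{proof}
Choose real simple functions $\phi_m$ with $\phi_m(x)\to x$ pointwise. The resolvents of $\phi_m(H_j)$ and their adjoints converge strongly to those of $H_j$. Since the $X_j$ have finite rank, both sides of the inequality converge. We may therefore assume that every $H_j$ has finite spectrum.

Cut $\R$ at the points $\frac12,\frac32,\dots,n-\frac12$ into disjoint intervals $J_0,\dots,J_n$, so that $|x-a|\ge\frac12$ for $x\notin J_a$. Then $F(z)$ is the sum of the $(n+1)^n$ terms
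\begin{equation}\label{piece}
\Tr\big(X_1P_1r_z(H_1)\cdots X_nP_nr_z(H_n)\big),\qquad P_j=E_{H_j}(J_{a_j}).
\end{equation}
Fix one of them, and pick $a\in\{0,\dots,n\}$ different from $a_1,\dots,a_n$. Let $K_j$ be $(H_j-a)^{-1}$ on the range of $P_j$ and zero on its orthogonal complement, and let $B_j=X_jK_j$. Since $|x-i|\le(2n+3)|x-a|$ for $x\notin J_a$,
\[
\|B_j\|_n\le(2n+3)\|X_jr_i(H_j)\|_n.
\]
For $y=(x-a)^{-1}$ and $w=(z-a)^{-1}$ we have
\begin{equation}\label{moebius}
-w\,r_w(y)=(x-a)\,r_z(x).
\end{equation}
It follows that $X_jP_jr_z(H_j)=-wB_jr_w(K_j)$. With $\nu$ given by Proposition \ref{unweighted}, and by \eqref{moebius} again, the term \eqref{piece} equals
\[
\int\big(-w\,r_w(y)\big)^n\,d\nu(y)=\nu(\{0\})+\int(x-a)^n\,r_z(x)^n\,d\nu_*(x),
\]
where $\nu_*$ is the image of $\nu|_{\R\setminus\{0\}}$ under $y\mapsto a+1/y$. Since $\partial_zr_z^n=\frac{(-1)^n}{(n-1)!}r_z^{(n)}$, this term contributes
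\[
\frac{(-1)^n}{(n-1)!}\int(x-a)^nf^{(n)}(x)\,d\nu_*(x)
\]
to $\sum_l\alpha_lF'(z_l)$. The result follows from $|x-a|\le(n+1)|u(x)|$ and $\|\nu_*\|\le c_n\prod_j\|B_j\|_n$.
\end{proof}

\section{Existence of the spectral shift function}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $n\in\N$, let $H$ be a self-adjoint operator in $\H$, and let $V\in\mB(\H)_{\sa}$ satisfy \eqref{hyp}. There is a real-valued function $\eta_n$ with
\begin{equation}\label{bound}
\int_\R\frac{|\eta_n(x)|\,dx}{(1+x^2)^{n/2}}\le c_n(1+\|V\|)\,\|V(H-iI)^{-1}\|_n^n
\end{equation}
such that, for every $f\in\mV_n$, the operator $R_{n,H,f}(V)$ is of trace class and
\begin{equation}\label{trace}
\Tr R_{n,H,f}(V)=\int_\R f^{(n)}(x)\,\eta_n(x)\,dx.
\end{equation}
Any locally integrable function satisfying \eqref{trace} for all $f\in C_c^\infty(\R)$ differs from $\eta_n$ by a polynomial of degree at most $n-1$.
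\end{thm}

Since $C_c^\infty(\R)\subset\mW_n\subset\mV_n$ and $(1+|x|)^{-n-\epsilon}\le(1+x^2)^{-n/2}$, this contains \cite[Theorem 4.1]{vNS}.

Write $\Lambda_n(f,V)=\Tr R_{n,H,f}(V)$. By Lemma \ref{traceclass}, this is a continuous linear functional of $f\in\mV_n$. Proposition \ref{measure} represents $\Lambda_n(f,V)-\Lambda_n(f,W)$ by a measure for every finite-rank $W$ with $\|W\|\le\|V\|$. The choice $W=0$ gives the spectral shift measure. Choosing $W$ close to $V$ then reduces absolute continuity to the finite-rank case, which is Proposition \ref{finiterank}.

\subsection{Existence of the spectral shift measure}

\begin{prop}\label{measure}
Under the assumptions of Theorem \ref{main}, let $W\in\mB(\H)_{\sa}$ have finite rank and $\|W\|\le\|V\|$. There is a measure $\mu_W$ on $\R$ such that
\[
\Lambda_n(f,V)-\Lambda_n(f,W)=\int u^nf^{(n)}\,d\mu_W,\qquad f\in\mV_n,
\]
and
\[
\|\mu_W\|\le c_n(1+\|V\|)\,\|\tilde V-\tilde W\|_n\max\big(\|\tilde V\|_n,\|\tilde W\|_n\big)^{n-1}.
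\]
\end{prop}

The proof uses the following approximation.

\begin{lem}\label{approx}
There are finite-rank $V_k\in\mB(\H)_{\sa}$ with $\|V_k\|\le\|V\|$ and $\|\tilde V_k-\tilde V\|_n\to0$.
\end{lem}

\begin{proof}
Let $P_k=E_H([-k,k])$. The self-adjoint operator $P_kVP_k=P_k\tilde V(H-i)P_k$ lies in $\S^n$, and $P_kVP_kr_i(H)=P_k\tilde VP_k\to\tilde V$ in $\S^n$. Take for $V_k$ a finite part of the eigenvector expansion of $P_kVP_k$ with $\|V_k-P_kVP_k\|_n\le1/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measure}]
For finite-rank $X\in\mB(\H)_{\sa}$, formula \eqref{rem}, the identity $\partial_zr_z=r_z^2$, and cyclicity of the trace give
\begin{equation}\label{expand}
\Lambda_n(r_z,X)=\Tr\big(r_z(H+X)-r_z(H)\big)-\sum_{k=1}^{n-1}\frac1k\,\partial_z\Tr\big(-Xr_z(H)\big)^k.
\end{equation}
Let $W_0,W_1\in\mB(\H)_{\sa}$ have finite rank and norm at most $\|V\|$. Put $Y=W_1-W_0$ and $W_t=W_0+tY$ for $0\le t\le1$. Differentiating \eqref{expand} and using \eqref{rem} in order $n-1$, we obtain
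\begin{align}
\partial_t\Lambda_n(r_z,W_t)
&=-\partial_z\Tr\Big(Y\Big[r_z(H+W_t)-\sum_{k=0}^{n-2}r_z(H)\big(-W_tr_z(H)\big)^k\Big]\Big)\nonumber\\
&=(-1)^n\,\partial_z\Tr\Big(Yr_z(H+W_t)\big(W_tr_z(H)\big)^{n-1}\Big).\label{key}
\end{align}
Theorem \ref{weighted} applies to the last trace. From $r_i(H+W_t)=r_i(H)\big(I-W_tr_i(H+W_t)\big)$ we get $\|Yr_i(H+W_t)\|_n\le(1+\|V\|)\|\tilde Y\|_n$. Integration over $t$ therefore gives, for $f\in\mR$,
\begin{multline}\label{lipschitz}
|\Lambda_n(f,W_1)-\Lambda_n(f,W_0)|\\
\le c_n(1+\|V\|)\,\|\tilde W_1-\tilde W_0\|_n\max\big(\|\tilde W_1\|_n,\|\tilde W_0\|_n\big)^{n-1}\|u^nf^{(n)}\|_\infty.
\end{multline}

Take $W_0=W$ and $W_1=V_k$ from Lemma \ref{approx}. By \eqref{rem},
\[
R_{n,H,r_z}(V_k)=r_z(H)\big(I+V_kr_z(H)\big)^{-1}\big(-V_kr_z(H)\big)^n.
\]
Since $V_kr_z(H)\to Vr_z(H)$ in $\S^n$ and $I+Vr_z(H)$ is invertible, this converges to $R_{n,H,r_z}(V)$ in $\S^1$. Hence \eqref{lipschitz} holds with $W_0=W$ and $W_1=V$, and Lemma \ref{density} provides $\mu_W$.
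\end{proof}

\subsection{Absolute continuity of the spectral shift measure}

\begin{prop}\label{finiterank}
If $W\in\mB(\H)_{\sa}$ has finite rank, then there is a locally integrable $\xi_W$ such that $\Lambda_n(f,W)=\int f^{(n)}\xi_W\,dx$ for all $f\in C_c^\infty(\R)$.
\end{prop}

\begin{proof}
For $n=1$ we use Krein's formula for finite-rank perturbations (\cite{Krein}; see \cite[Section 8.2]{Yaf}): there is $\xi_W\in L^1(\R)$ with $\Tr\big(r_z(H+W)-r_z(H)\big)=\int r_z'\,\xi_W\,dx$ for all nonreal $z$. It extends from $\mR$ to $\mV_1$ by density.

For $n\ge2$, formula \eqref{expand} gives
\[
\Lambda_n(r_z,W)=\Lambda_{n-1}(r_z,W)+\frac{(-1)^n}{n-1}\,\partial_z\Tr\big(Wr_z(H)\big)^{n-1}.
\]
Apply Proposition \ref{measure} to the first term, with the pair $(W,0)$ in place of $(V,W)$, and Theorem \ref{weighted} to the second, both in order $n-1$. This yields $|\Lambda_n(f,W)|\le C\|u^{n-1}f^{(n-1)}\|_\infty$ on $\mR$, with $C$ independent of $f$. By Lemma \ref{density}, $\Lambda_n(f,W)=\int f^{(n-1)}u^{n-1}\,d\tau$ on $\mV_n$ for a finite measure $\tau$. For $f\in C_c^\infty(\R)$, one integration by parts finishes the proof.
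\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=\mu_0$ be the measure of Proposition \ref{measure} for $W=0$. Then
\[
\Lambda_n(f,V)=\int u^nf^{(n)}\,d\mu\quad(f\in\mV_n),\qquad\|\mu\|\le c_n(1+\|V\|)\|\tilde V\|_n^n.
\]
For the operators $V_k$ of Lemma \ref{approx}, Proposition \ref{measure} gives $\|\mu_{V_k}\|\to0$. By Proposition \ref{finiterank},
\[
\int f^{(n)}u^n\,d(\mu-\mu_{V_k})=\Lambda_n(f,V_k)=\int f^{(n)}\xi_{V_k}\,dx,\qquad f\in C_c^\infty(\R).
\]
So the distribution $u^n(\mu-\mu_{V_k})-\xi_{V_k}$ has zero $n$th derivative and is a polynomial. Hence every $\mu-\mu_{V_k}$ is absolutely continuous, and so is their limit $\mu$ in total variation. Writing $u^n\,d\mu=\eta\,dx$, we obtain \eqref{bound} and \eqref{trace} with $\eta$ in place of $\eta_n$.

The space $\mV_n$ is closed under complex conjugation, since $\bar u=(1+2ir_i)u$. Moreover, $R_{n,H,\bar f}(V)=R_{n,H,f}(V)^*$. Thus $\bar\eta$ also satisfies \eqref{trace}, and $\eta_n=\Re\eta$ has all the required properties.

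Finally, the difference of two locally integrable functions satisfying \eqref{trace} on $C_c^\infty(\R)$ has zero $n$th distributional derivative. It is therefore a polynomial of degree at most $n-1$.
\end{proof}

\section{An example}

Dirac operators, Schr\"odinger operators, and spectral triples satisfying \eqref{hyp} are listed in \cite[Section 5]{vNS}. Here we only check that the exponent in \eqref{bound} cannot be lowered.

Let $V=I$, and let $H$ be diagonal with eigenvalues $\lambda_j=(j\log^2j)^{1/n}$, $j\ge3$. Then \eqref{hyp} holds. By the scalar Taylor formula, \eqref{trace} is satisfied on $C_c^\infty(\R)$ by
\[
\eta(x)=\frac1{(n-1)!}\sum_j(\lambda_j+1-x)^{n-1}\,\mathbf 1_{[\lambda_j,\lambda_j+1]}(x).
\]
For $\delta>0$ we have $\sum_j\lambda_j^{\delta-n}=\infty$, so $\eta$ is not integrable with the weight $(1+|x|)^{\delta-n}$. Neither is $\eta+p$ for any polynomial $p$. Indeed, $\eta$ vanishes on $(-\infty,0)$, so otherwise $p$ would be integrable with this weight on $(-\infty,0)$, hence on $\R$, and then so would $\eta$.

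\end{document}
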